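\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\demi}{\frac{1}{2}}
\newcommand{\ndemi}{\frac{n}{2}}
\newcommand{\tp}{{}^t\!}
\newcommand{\Cd}{\dot{C}^\infty}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Resonances and scattering poles without evenness]{Resonances and scattering poles for asymptotically hyperbolic metrics which need not be even}
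\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50, Secondary 35P25, 47A56}

\begin{abstract}
We extend Guillarmou's relation between resonances and scattering poles to all asymptotically hyperbolic metrics and all points of $\{\Re\la<\ndemi\}$. At an essential singularity of the resolvent, the relation becomes an index formula on the space of resonant states. Resonances accumulate at every such singularity, all but finitely many of them are real, and they obey a Weyl law. If the metric is not even and its first odd Taylor coefficient has order $j$, this happens at all the points $\frac{n-j}{2}-k$, $k\geq0$, with at most one exception, and the Weyl constants are explicit. In particular, the resolvent is meromorphic in $\cc$, poles of infinite rank being allowed, only when the metric is even.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to compare resonances and scattering poles on an arbitrary asymptotically hyperbolic manifold, at an arbitrary point of the non-physical half-plane. Guillarmou \cite{G2} made this comparison for even metrics, outside a finite set. For other metrics the resolvent can have essential singularities, where neither multiplicity is defined. We find what the relation becomes at these points, and we describe the poles around them.

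Let $\bar X$ be a smooth compact manifold of dimension $n+1$, with interior $X$ and boundary $M$. A metric $g$ on $X$ is \textsl{asymptotically hyperbolic} if, for some boundary defining function $x$ and some collar,
\[g=\frac{dx^2+h(x)}{x^2},\qquad h(x)\sim\sum_{i\geq0}x^ih_i,\]
where $h(x)$ is a family of metrics on $M$, smooth up to $x=0$. It is \textsl{even} if $h_i=0$ for all odd $i$. Put $z(\la):=\la(n-\la)$ and $\nn:=\{1,2,\dots\}$. By Mazzeo and Melrose \cite{MM}, the resolvent $R(\la):=(\Delta_g-z(\la))^{-1}$ continues from $\{\Re\la>\ndemi\}$ to $\cc\setminus\demi(n-\nn)$ as a finite-meromorphic family, that is, one whose polar parts have finite rank. Its poles are the \textsl{resonances}, with multiplicities
\[m(\la_0):=\operatorname{rank}\Res_{\la_0}\big((n-2\la)R(\la)\big).\]
The scattering operator $S(\la)$, recalled in Section 3, is renormalized as
\begin{gather*}
\til S(\la):=c(n-\la)\Lambda^{\ndemi-\la}S(\la)\Lambda^{\ndemi-\la},\\
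\Lambda:=(1+\Delta_{h_0})^\demi,\qquad c(\la):=2^{n-2\la}\frac{\Gamma(\ndemi-\la)}{\Gamma(\la-\ndemi)}.
\end{gather*}
Then $\til S(\la)-1$ is compact. Where $\til S$ is finite-meromorphic, the \textsl{scattering multiplicity} is $\nu(\la_0):=-\operatorname{Tr}\Res_{\la_0}(\til S'\til S^{-1})$.

After the work of Guillop\'e--Zworski \cite{GZ} and Borthwick--Perry \cite{BP}, it was proved in \cite{G2} that $m(\la_0)-m(n-\la_0)-\nu(\la_0)$ vanishes, except for a correction on $\ndemi-\nn$. The resolvent is assumed there to be finite-meromorphic near $\la_0$, and the points of $\demi(n-\nn)$ with $z(\la_0)$ in the point spectrum $\sigma_{pp}$ of $\Delta_g$ are left out. Guillarmou and Naud \cite[Prop.~2.1]{GN} removed the second restriction from the multiplicity formula by a perturbation argument, written for convex co-compact quotients; see also \cite{B}. The first restriction is a serious one. It is shown in \cite{G1} that $R$ is finite-meromorphic in $\cc$ only for even metrics, that for $n\geq2$ a generic metric has an essential singularity at $\frac{n-1}2$, and that in some rotationally symmetric examples resonances converge to such a singularity. We know of no earlier multiplicity formula or counting result at these points.

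Fix $\la_0$ with $\Re\la_0<\ndemi$. If $\la_0=\frac{n-\ell}2$ with $\ell\in\nn$, let $p=p_\ell$ be the differential operator on $M$ introduced, up to sign, by Graham and Zworski \cite{GrZ}. It is the local part of the residue of $S$ at $n-\la_0$, and it is defined in \eqref{defp} below. For other $\la_0$ put $p:=0$. We call $\la_0$ \textsl{singular} if $\la_0=\frac{n-\ell}{2}$ with $\ell$ odd and $p_\ell\neq0$, and \textsl{regular} otherwise.

Let $D\subset\{\Re\la<\ndemi\}$ be a closed disc of center $\la_0$ and radius less than $\demi$. We assume that $D\setminus\{\la_0\}$ does not meet $\demi(n-\nn)\cup z^{-1}(\sigma_{pp})$ and that $\pl D$ contains no resonance. We write $\oint$ for $\frac1{2\pi i}\int_{\pl D}$, and $\Cd$ for the smooth functions on $\bar X$ vanishing to infinite order on $M$. The two sides of the multiplicity formula are replaced by
\[\mc V_D:=\Big\{\oint R(\la)f(\la)\,d\la\ ;\ f \text{ holomorphic near } D \text{ with values in }\Cd\Big\}\]
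and by $\nu(D)$, which is minus the winding number of $\til S$ along $\pl D$ (see Section 2). At a regular point, and for $D$ small, $\dim\mc V_D=m(\la_0)$ and $\nu(D)=\nu(\la_0)$. Finally we set
\begin{equation}\label{defB}
\mc B\Big(\oint R(\la)f(\la)\,d\la\Big):=p\oint\frac{(x^{-\la}R(\la)f(\la))|_M}{\la-\la_0}\,d\la .
\end{equation}

\begin{theo}\label{main}
Let $(X,g)$ be any asymptotically hyperbolic manifold and let $\Re\la_0<\ndemi$.

\textup{(i)} If $\la_0\notin\ndemi-\nn$, in particular if $\la_0$ is singular, then \eqref{defB} defines a linear map $\mc B:\mc V_D\to p(C^\infty(M))$. Its kernel and cokernel are finite dimensional, and
\begin{equation}\label{index}
\ind\mc B=m(n-\la_0)+\nu(D).
\end{equation}

\textup{(ii)} If $\la_0$ is regular, then $R$ and $\til S$ are finite-meromorphic near $\la_0$ and
\begin{equation}\label{mult}
m(\la_0)=m(n-\la_0)+\nu(\la_0)-\mathbf 1_{\ndemi-\nn}(\la_0)\dim\ker p .
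\end{equation}
\end{theo}

Formula \eqref{mult} is that of \cite{G2,GN}, and we obtain it without perturbation. The new case is \eqref{index} at a singular point. There both $\dim\mc V_D$ and the rank of $p$ are infinite, and the theorem computes their difference. The next result shows where the infinitely many resonant states come from. For $\eps>0$ put
\[N_\pm(\eps):=\sum_{\la\in D,\ \pm\Re(\la-\la_0)>\eps}m(\la).\]

\begin{theo}\label{weyl}
Let $\la_0=\frac{n-\ell}2$ be singular. Let $\ell-d$ be the order of $p$, and let $\sigma$ be its principal symbol on the unit cosphere bundle $S^*M$ of $h_0$. Then $d\geq1$. In $D\setminus\{\la_0\}$ the resonances and the scattering poles coincide with multiplicities, and all but finitely many of them are real and are poles of order one. As $\eps\to0$,
\begin{equation}\label{weyllaw}
N_\pm(\eps)=\frac{\eps^{-n/d}}{n(2\pi)^n}\int_{S^*M}\big(c(\la_0)\sigma\big)_\pm^{n/d}+o(\eps^{-n/d}),
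\end{equation}
where $y_\pm:=\max(\pm y,0)$. If $p$ is elliptic, the remainder is $O(\eps^{-(n-1)/d})$.
\end{theo}

The singular points can be read off from the metric.

\begin{theo}\label{where}
If $g$ is even, all points are regular. Otherwise let $j$ be the least odd integer with $h_j\not\equiv0$. Then the points $\frac{n-\ell}2$ with $\ell<j$ are regular. For $k\geq0$ put $\la^{(k)}:=\frac{n-j}2-k$ and define on $S^*M$
\[\Theta_k:=(-1)^{\frac{j+1}2}\frac{j!!\,(j+k-1)!}{2\,(j-1)!!\,k!}\left(\frac{k(k+j)}{j+1}\,h_j(\xi,\xi)-\frac{n-j}4\tr_{h_0}h_j\right).\]
There is at most one $k$ with $\Theta_k\equiv0$. For every other $k$ the point $\la^{(k)}$ is singular, and \eqref{weyllaw} holds there with $d=j$ and $c(\la^{(k)})\sigma=\Theta_k$.
\end{theo}

\begin{cor}\label{equiv}
The resolvent never has a pole of infinite rank, and each of its essential singularities is a limit of resonances. The following are equivalent: $g$ is even; $R$ extends meromorphically to $\cc$; the resonances have no accumulation point in $\cc$.
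\end{cor}

It is also proved in \cite{G2} that $R$ and $S$ have the same poles, outside the excluded set. Our last statement gives the exact relation on this set as well.

\begin{prop}\label{jordan}
Let $\la_0$ be regular and $D$ small. Let $\mc K$ be the space of $\phi\in\ker_{L^2}(\Delta_g-z(\la_0))$ such that $(x^{\la_0-n}\phi)|_M\in p(C^\infty(M))$. Then $\mc K\subset\mc V_D$, and $\oint\langle Rf,f'\rangle d\la$ induces a non-degenerate symmetric form on $\mc V_D$. The space of polar parts at $\la_0$ of the functions $S(\la)a(\la)$, with $a$ holomorphic in $C^\infty(M)$, is isomorphic to
\[\mc K^\perp/(\mc K\cap\mc K^\perp),\]
and multiplication by $z(\la)$ corresponds to $\Delta_g$. In particular, $\la_0$ is a pole of $R$ if and only if it is a pole of $S$ or $\mc K\neq0$. One has $\mc K=0$ unless $\la_0\in\ndemi-\nn$ and $z(\la_0)\in\sigma_{pp}$.
\end{prop}

\textsl{Remark 1}: Theorem \ref{weyl} implies that $\nu(D)\to-\infty$ when $D$ shrinks to a singular point. This is why \eqref{index} is stated on a disc.

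\textsl{Remark 2}: let $n\geq3$ be odd and let $g$ be Einstein. Then $h_i=0$ for odd $i<n$, and $h_n$ is trace free \cite{FG}. If $h_n\not\equiv0$, the singular points are exactly the negative integers, and at $-k$ we get
\[N_\pm(\eps)\sim\frac{n!!\,(n+k)!}{4n(2\pi)^n(n+1)!!\,(k-1)!}\ \frac1\eps\int_{S^*M}|h_n(\xi,\xi)| .\]
The point $0$ is regular, so the exception allowed in Theorem \ref{where} does occur.

\textsl{Remark 3}: the poles of $R$ and $S$ can differ, even for an even metric. Take $g=ds^2+\cosh^2(s)g_{S^4}$ on $\rr\times S^4$, so that $n=4$, and put $\kappa=\la-2$. On spherical harmonics with eigenvalue $\mu$, the operator $\Delta_g-z(\la)$ is conjugate to the P\"oschl--Teller operator $-\pl_s^2+\kappa^2+(\mu-2)\cosh^{-2}s$. For $\mu=0$ the Jost solutions are $e^{\mp\kappa s}(\kappa\pm\tanh s)$. Hence $R$ has a pole at $\la=1$, while there is no reflection and the transmission coefficient $\frac{\kappa+1}{\kappa-1}$ is holomorphic there. For $\mu\geq4$ put $\beta=(\mu-\frac94)^\demi$. The transmission coefficient is $\Gamma(\kappa+\demi+i\beta)\Gamma(\kappa+\demi-i\beta)/(\Gamma(\kappa)\Gamma(\kappa+1))$, and the reflection coefficient is a constant multiple of it divided by $\sin\pi\kappa$. Both are holomorphic at $\kappa=-1$, so $S$ has no pole at $\la=1$.

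As in \cite{GZ,G2}, we use Gohberg--Sigal theory and a formula expressing $R(\la)$ through the inverse of $S(n-\la)$. We write this formula as a Grushin problem, which absorbs the eigenvalues. Spaces of contour integrals like $\mc V_D$ come from Agmon's work \cite{A}. The idea that the pole of $S$ at $n-\la_0$ should create a sequence of resonances near $\la_0$ is in \cite[Section 5]{G1}. The indefinite form in Lemma \ref{real} is adapted from the theory of self-adjoint operator functions \cite{LMM}. The two terms in $\Theta_k$ already appear in the symbol computed by Joshi and S\'a Barreto \cite{JS} for the difference of two scattering operators.

\section{Multiplicities along a contour}

In this section $D=\{|t|\leq r\}$ with $r<\demi$. A family of continuous operators between Fr\'echet spaces is called holomorphic if it is so on each vector. By the Banach--Steinhaus theorem this is preserved by composition. We denote by $\mc O(\mc E)$ the $\mc E$-valued functions holomorphic near $D$. For a function $w=\sum w_it^i$ on $\pl D$, we let $\pi_-w$ be the sum over $i<0$, and $\pi_+:=1-\pi_-$.

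If $F$ is a family of automorphisms of $\mc E$, holomorphic with its inverse near $\pl D$, we set
\[\mc M(F):=\pi_-\big(F^{-1}\mc O(\mc E)\big).\]
If $U_1,U_2$ are holomorphically invertible near $D$, then $w\mapsto\pi_-(U_2w)$ is an isomorphism from $\mc M(U_1FU_2)$ to $\mc M(F)$.

Let $A$ be a continuous loop on $\pl D$ of invertible operators on a Hilbert space, with $A-1$ compact. Choose a finite rank orthogonal projection $\Pi$ with $\Pi(A-1)\Pi$ uniformly close to $A-1$. The winding number of $\det(1+\Pi(A-1)\Pi)$ does not depend on $\Pi$, and we call it $\wind A$. It is additive and homotopy invariant. If $A$ is finite-meromorphic near $D$, then $\wind A=\operatorname{Tr}\oint A'A^{-1}dt$, by the logarithmic residue and Rouch\'e theorems of \cite{GS}.

Suppose that $A$ is holomorphic near $D$ and invertible on $D\setminus\{0\}$. By \cite{GS}, if $D$ is small, $A=U_1(P_0+\sum_it^{k_i}P_i)U_2$, with $U_1,U_2$ holomorphically invertible and with complementary projections $P_0,P_1,\dots$. For $i\geq1$ the $P_i$ have rank one, there are $\dim\ker A(0)$ of them, and $k_i\geq1$. Since $\sum k_i=\wind A$, we have
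\begin{equation}\label{gs}
\dim\mc M(A)=\wind A,\qquad\dim\mc M(t^{-1}A)=\wind A-\dim\ker A(0).
\end{equation}
The polar coefficients of $A^{-1}$ have finite rank. So these dimensions are unchanged if we restrict to a dense Fr\'echet subspace on which the families act.

From now on $H^s:=H^s(M)\oplus\cc^q$, $H:=H^0$ and $\mc E:=C^\infty(M)\oplus\cc^q$, and $\Lambda$ acts as the identity on $\cc^q$. We consider a family $A$, invertible on $\pl D$, such that
\begin{equation}\label{hyp}
\begin{gathered}
F(t):=tA(t)=t+C(t),\\
C\text{ holomorphic near }D\text{ in }\mc L(H^s,H^{s+1})\text{ for all }s .
\end{gathered}
\end{equation}
By the Fredholm alternative, invertibility of $A(t)$ on $H$ implies invertibility on every $H^s$ and on $\mc E$.

Let $\mc H^s_-$ be the space of $w\in L^2(\pl D;H^s)$ with $\pi_-w=w$, and let
\[\mc N^s:=\{w\in\mc H^s_-\ ;\ \pi_-(Fw)=0\}.\]
An element of $\mc N^s$ continues holomorphically across $\pl D$, as $F^{-1}(Fw)$. Therefore $\bigcap_s\mc N^s=\mc M(F)$.

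\begin{lem}\label{toeplitz}
Assume \eqref{hyp}. Then $w\mapsto w_{-1}$ is Fredholm from $\mc N^0$ to $H$. The map
\[\rho:\mc M(F)\to\mc E,\qquad\rho w:=\oint\Lambda^tw(t)\,dt\]
has finite dimensional kernel and cokernel, and its index is $\wind A$.
\end{lem}
\textsl{Proof}: when $w$ runs through $\mc H^0_-$, the function $v=tw$ runs through $H\oplus\mc H^0_-$, the Hardy space of non-positive powers. On this space consider the Toeplitz operator $v\mapsto((Av)_0,\pi_-(Av))$. Hankel operators with continuous compact-valued symbols are compact, as one sees by approximating the symbol by trigonometric polynomials with finite rank coefficients. So the Toeplitz operator is Fredholm, a parametrix being the one with symbol $A^{-1}$. Deforming $A$ to $1+\Pi(A-1)\Pi$ and using the Gohberg--Krein index formula for matrix symbols \cite{BSi}, we find that its index is $\wind A$.

Replacing $(Av)_0$ by $v_0=w_{-1}$ is a compact change. Hence $w\mapsto(w_{-1},\pi_-(Fw))$ is Fredholm of index $\wind A$. Its second component is onto, with right inverse $w'\mapsto\pi_-(F^{-1}w')$. It follows that $w\mapsto w_{-1}$ is Fredholm of index $\wind A$ on $\mc N^0$.

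For $w\in\mc N^s$ we have $\pi_-(tw)=-\pi_-(Cw)$, so that
\begin{equation}\label{boot}
w=\frac{w_{-1}-\pi_-(Cw)}t,\qquad\rho w=w_{-1}-\oint\Lambda^t\pi_-(Cw)\frac{dt}t .
\end{equation}
As $r<\demi$, the last integral is bounded from $\mc N^s$ to $H^{s+1/2}$. Thus $\rho:\mc N^0\to H$ is also Fredholm of index $\wind A$. If $w\in\mc N^s$ and $\rho w\in\mc E$, then \eqref{boot} gives $w_{-1}\in H^{s+1/2}$, and then $w\in\mc N^{s+1/2}$. Hence $\rho^{-1}(\mc E)=\mc M(F)$, and the kernel is unchanged on restriction to $\mc M(F)$. So is the cokernel, because $\mc E$ is dense in $H$ and $\rho(\mc N^0)$ is closed of finite codimension.
\qed\medskip

A \textsl{zero} of $A$ is a point of $D\setminus\{0\}$ where $A$ is not invertible. Zeros are isolated in $D\setminus\{0\}$ by the analytic Fredholm theorem. The multiplicity of a zero is the winding number of $A$ on a small circle around it. We write $n_-$ for the number of negative eigenvalues of a self-adjoint operator.

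\begin{lem}\label{real}
Assume \eqref{hyp} and $C(t)^*=C(\bar t)$. Then all but finitely many zeros of $A$ are real and are first order poles of $A^{-1}$. The number of zeros with $\pm\Re t>\eps$, counted with multiplicity, is $n_-(A(\pm\eps))+O(1)$ as $\eps\to0$.
\end{lem}
\textsl{Proof}: on $\mc N^0$ define the sesquilinear form
\[[w,w']:=\oint\big(F(t)w(t),w'(\bar t)\big)_H\,dt .\]
Expanding in powers of $t$ gives
\[[w,w]=\|w_{-1}\|^2+\oint\big(\pi_+(Cw)(t),w(\bar t)\big)_H\,dt .\]
The Hankel operator $w\mapsto\pi_+(Cw)$ is compact. By Lemma \ref{toeplitz}, $\|w_{-1}\|\geq\delta\|w\|$ on a closed subspace of finite codimension, for some $\delta>0$. So $\Re[w,w]>0$ for all $w\neq0$ in a subspace of some finite codimension $\kappa_0$.

If $t_1$ is a zero and $u_1\in\ker F(t_1)$, then $w^{(1)}:=u_1/(t-t_1)$ belongs to $\mc N^0$. For two such elements,
\[[w^{(1)},w^{(2)}]=\oint\frac{(F(t)u_1,u_2)_H}{(t-t_1)(t-\bar t_2)}\,dt ,\]
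and the numerator vanishes at $t_1$ and at $\bar t_2$. The integral is therefore $0$ if $t_1\neq\bar t_2$, and it is $(F'(t_1)u_1,u_2)_H$ if $t_1=\bar t_2$.

Call a zero $t_1$ bad if $\Im t_1>0$, or if $t_1$ is real and $F'(t_1)$ is not positive definite on $\ker F(t_1)$. Each bad zero gives a non-zero $w^{(1)}$ with $[w^{(1)},w^{(1)}]\leq0$. These elements are linearly independent and pairwise orthogonal, so there are at most $\kappa_0$ bad zeros. The set of zeros is invariant under conjugation, so only finitely many are not real.

Let $t_1$ be a real zero which is not bad. The eigenvalues of the self-adjoint analytic family $A(t)$ which vanish at $t_1$ have as derivatives the eigenvalues of the form $t_1^{-1}F'(t_1)$ on $\ker F(t_1)$. All of these have the sign of $t_1$. Thus $A^{-1}$ has a first order pole at $t_1$, the multiplicity is $\dim\ker F(t_1)$, and $n_-(A(t))$ increases by this number when $t$ crosses $t_1$ towards $0$. Between zeros, $n_-(A(t))$ is finite and constant. Adding up the jumps proves the last claim.
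\qed

\section{Resolvent and scattering operator}

We write $L(\la):=\Delta_g-z(\la)$, $t:=\la-\la_0$ and $\omega:=n-2\la$. The brackets $\langle\cdot,\cdot\rangle$ are the bilinear pairings on $X$, $M$ and $\cc^q$, and transposes refer to them. Let $\Omega$ be an open disc slightly larger than $D$, with closure in $\{\Re\la<\ndemi\}$, such that $\bar\Omega\setminus\{\la_0\}$ does not meet $\demi(n-\nn)\cup z^{-1}(\sigma_{pp})$. We use the following known facts, none of which requires evenness; see also \cite[Section 3]{G1}.

(a) The essential spectrum of $\Delta_g$ is $[\frac{n^2}4,\infty)$, and $\sigma_{pp}$ is a finite subset of $(0,\frac{n^2}4)$. The resolvent is symmetric, with values in $\mc L(x^NL^2,x^{-N}L^2)$ for $N>|\Re\la-\ndemi|$. The family $x^{-\la}R(\la):\Cd\to C^\infty(\bar X)$ is meromorphic off $\demi(n-\nn)$ \cite{MM}. In $\{\Re\la>\ndemi\}$ the poles have order one, and $m(\la)=\dim\ker_{L^2}L(\la)$. A non-zero eigenfunction lies in $x^\la C^\infty(\bar X)$ and has a non-zero leading coefficient \cite{Ma}.

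(b) For $\la\in\Omega\setminus\{\la_0\}$ and $a\in C^\infty(M)$, the equation $L(\la)u=0$ has a unique solution $u=x^\la u_-+x^{n-\la}u_+$ with $u_\pm\in C^\infty(\bar X)$ and $u_-|_M=a$. By definition $S(n-\la)a=u_+|_M$. This operator is symmetric, and its meromorphic continuation satisfies $S(\la)S(n-\la)=1$ \cite{JS,GrZ}.

(c) On $\Omega\setminus\{\la_0\}$, $S(n-\la)$ is a holomorphic family of classical pseudodifferential operators, with principal symbol $c(n-\la)|\xi|^{n-2\la}$ \cite{JS}. Since $c(\la)c(n-\la)=1$, the family $\til S(n-\la)-1$ is holomorphic there in $\mc L(H^s(M),H^{s+1}(M))$ for all $s$.

\subsection{Formal solutions}
In the collar,
\[\Delta_g=-(x\pl_x)^2+nx\pl_x-\tfrac12\tr(h^{-1}x\pl_xh)\,x\pl_x+x^2\Delta_{h(x)} .\]
Write $\demi\tr(h^{-1}x\pl_xh)\sim\sum v_ix^i$ and $\Delta_{h(x)}\sim\sum x^i\Delta_i$, and put $Z_i(\mu):=-\mu v_i+\Delta_{i-2}$, with $\Delta_{-1}:=0$. The series $\sum_ix^{\la+i}a_i(\la)a$, with $a_0=1$, is formally annihilated by $L(\la)$ exactly when
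\begin{equation}\label{rec}
i(i-\omega)\,a_i(\la)=\sum_{i'=1}^iZ_{i'}(\la+i-i')\,a_{i-i'}(\la).
\end{equation}
Thus $a_i(\la)$ is a differential operator of order at most $i$, rational in $\la$. At $\la_0=\frac{n-\ell}2$ it is holomorphic for $i<\ell$ and has at most a first order pole for $i\geq\ell$. We define
\begin{equation}\label{defp}
p_\ell:=\Res_{\la_0}a_\ell(\la).
\end{equation}

To sum the series, take a real $\chi\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and set
\[\Phi_-(\la)a:=x^\la\sum_{i\geq0}x^ia_i(\la)\chi(x\Lambda/\eps_i)a .\]
For $N<i$, the $i$-th term multiplied by $t$ has norm $O(\eps_i^{i-N})$ from $H^{2N}(M)$ to $C^N_x(H^N(M))$, uniformly on $\Omega$. So the sum converges if $\eps_i\to0$ fast enough. Then $tx^{-\la}\Phi_-:C^\infty(M)\to C^\infty(\bar X)$ and $tL\Phi_-:C^\infty(M)\to\Cd$ are holomorphic on $\Omega$. Moreover
\begin{equation}\label{resphi}
\Res_{\la_0}\Phi_-a\in x^{n-\la_0}C^\infty(\bar X),\qquad(x^{\la_0-n}\Res_{\la_0}\Phi_-a)|_M=pa .
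\end{equation}
The same construction with $n-\la$ in place of $\la$ gives $\Phi_+(\la)$, which has no pole in $\Omega$.

The recursion also gives uniqueness. Suppose that $Lu\in\Cd$. If $u\in x^{n-\la}C^\infty(\bar X)$, or if $u\in x^\la C^\infty(\bar X)$ and $\la\neq\la_0$, and if the leading coefficient of $u$ vanishes, then $u\in\Cd$.

\subsection{A Grushin problem}
Let $q$ be the number of eigenvalues of $\Delta_g$, counted with multiplicity, and let $\Pi_{pp}$ be the projection onto the eigenfunctions. Then $\Delta_g+\frac{n^2}4\Pi_{pp}\geq\frac{n^2}4$. Approximating a real orthonormal basis of eigenfunctions in $L^2$, we find a real injective map $J:\cc^q\to C_0^\infty(X)$ such that the spectrum of $\Delta_g+J\,\tp J$ does not meet $z(\bar\Omega)$. Put
\[L_J:=L+J\,\tp J,\qquad R_J:=L_J^{-1}\ \text{ on }L^2(X),\qquad\la\in\Omega .\]
The identity $R_J=R(n-\la)(1-J\,\tp JR_J)$ and (a) show that $x^{\la-n}R_J:\Cd\to C^\infty(\bar X)$ is meromorphic. It is in fact holomorphic, because its polar coefficients vanish in the interior $X$. We define
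\[E_Jf:=(x^{\la-n}R_Jf)|_M,\qquad P_J:=\Phi_--R_JL_J\Phi_-,\qquad S_J:=-E_JL_J\Phi_- .\]
We have $R_JL_Jv=v$ for $v\in x^{n-\la}C^\infty(\bar X)$. So \eqref{resphi} shows that $P_J$ is holomorphic on $\Omega$, and that $S_J$ has at most a first order pole at $\la_0$, with residue $-p$. Green's formula for $P_Ja$ and $R_Jf$ on $\{x>\eps\}$ gives, as $\eps\to0$,
\[\langle P_Ja,f\rangle=\omega\langle a,E_Jf\rangle .\]
On $\mc E=C^\infty(M)\oplus\cc^q$ we set
\[Q(a,b):=P_Ja+R_JJb,\qquad T:=\begin{pmatrix}\omega S_J&\omega E_JJ\\ \tp JP_J&\tp JR_JJ-1\end{pmatrix}.\]
Thus $\tp Qf=(\omega E_Jf,\tp JR_Jf)$. Let $\pr:\mc E\to C^\infty(M)$ be the first projection.

\begin{lem}\label{grushin}
On $\Omega\setminus\{\la_0\}$ the block $T_{22}$ is invertible, and
\begin{equation}\label{schur}
\omega S(n-\la)=T_{11}-T_{12}T_{22}^{-1}T_{21}.
\end{equation}
At a point of this set where $T$ is invertible and $R$ is holomorphic,
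\begin{equation}\label{krein}
R=R_J-QT^{-1}\,\tp Q,\qquad(x^{-\la}Rf)|_M=-\pr T^{-1}\,\tp Qf .
\end{equation}
There is a holomorphic family $Y:\mc E\to\Cd$ on $\Omega$ with $\tp QY=1$, and so
\begin{equation}\label{back}
T^{-1}=\tp Y(R_J-R)Y .
\end{equation}
\end{lem}
\textsl{Proof}: the resolvent identity gives
\begin{equation}\label{t22}
T_{22}^{-1}=-1-\tp JR(n-\la)J .
\end{equation}
For $e=(a,b)\in\mc E$ and $f\in\Cd$, the function $u:=R_Jf+Qe$ satisfies $L_Ju=f+Jb$ and $u-\Phi_-a\in x^{n-\la}C^\infty(\bar X)$. By the definitions,
\begin{equation}\label{key}
Te+\tp Qf=\big(\omega\,(x^{\la-n}(u-\Phi_-a))|_M\,,\ \tp Ju-b\big).
\end{equation}
Take $f=0$ and $b=-T_{22}^{-1}T_{21}a$. Then $\tp Ju=b$, hence $Lu=0$, and (b) gives \eqref{schur}.

Next let $u=Rf$, $a=(x^{-\la}u)|_M$ and $b=\tp Ju$. By formal uniqueness $u-\Phi_-a\in\Cd$. So $u-P_Ja$ is in $L^2$, and $L_J$ maps it to $f+Jb$. Therefore $u=R_Jf+Qe$, and the right side of \eqref{key} vanishes. This proves \eqref{krein}.

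Finally, put $v:=\omega^{-1}\Phi_+a+J(\tp JJ)^{-1}(b-\omega^{-1}\,\tp J\Phi_+a)$ and $Y(a,b):=L_Jv$. Then $R_JY(a,b)=v$, so $\tp QY(a,b)=(a,b)$.
\qed\medskip

We renormalize $T$ in the same way as $S$:
\[A:=\frac{c(\la)}\omega\,UTU,\qquad U:=\Lambda^{\la-\ndemi},\qquad U_0:=U(\la_0).\]
By \eqref{schur}, the Schur complement $A_{11}-A_{12}A_{22}^{-1}A_{21}$ equals $\til S(n-\la)$. Hence
\begin{equation}\label{corner}
\til S(\la)=(A^{-1})_{11},\qquad S(\la)=\omega(T^{-1})_{11}.
\end{equation}

\begin{lem}\label{structure}
The zeros of $A$ in $\Omega\setminus\{\la_0\}$ are the resonances in this set. The family $A$ satisfies \eqref{hyp}, and $A(\la)^*=A(\bar\la)$ if $\la_0$ is real. Moreover:

\textup{(i)} If $\la_0\notin\ndemi-\nn$, then $C(0)=-K$ with $K:=c(\la_0)U_0pU_0\oplus0$, and
\[\wind A=\nu(D)+m(n-\la_0).\]

\textup{(ii)} If $\la_0\in\ndemi-\nn$, then $A$ is holomorphic on $\Omega$, $A(\la_0)=-c'(\la_0)U_0pU_0\oplus0$, and
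\[\wind A=\nu(D)+m(n-\la_0)+q .\]
\end{lem}
\textsl{Proof}: the block $A_{12}$ is holomorphic with values in smooth functions, and $A_{21}=\tp A_{12}$. By (c), $A-1$ is then holomorphic on $\Omega\setminus\{\la_0\}$ in every $\mc L(H^s,H^{s+1})$. It is invertible wherever $S(n-\la)$ is, so $A^{-1}$ is finite-meromorphic on this set. By \eqref{krein} and \eqref{back} its poles are those of $R$. In particular $A$ is invertible on $\pl D$.

The Laurent coefficients of $A-1$ at $\la_0$ are bounded from $H^s$ to $H^{s+1}$, and they can be computed on the dense subspace $\mc E$. There $T$ has at most a first order pole, with residue $-\omega p\oplus0$. The function $c$ is holomorphic on $\Omega$. It has a simple zero at $\la_0$ in case (ii), and no other zero in either case. This proves \eqref{hyp} and the formulas for $C(0)$ and $A(\la_0)$. By (b) and \eqref{schur}, $T$ is symmetric. It also satisfies $\overline{T(\la)e}=T(\bar\la)\bar e$ when $\la_0$ is real, which gives the formula for the adjoint.

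On $\pl D$, $A$ is the product of $\til S(n-\la)\oplus A_{22}$ with two unipotent triangular factors, which are homotopic to $1$. Since $\til S(n-\la)=\til S(\la)^{-1}$, we get
\[\wind A=\nu(D)+\wind T_{22}+q\wind c .\]
Now $\det(-T_{22})$ is the perturbation determinant of $\Delta_g$ relative to $\Delta_g+J\,\tp J$, and $z$ is injective on $\Omega$. By the Weinstein--Aronszajn formula \cite[IV.6]{K}, $\wind T_{22}$ is the number of eigenvalues of $\Delta_g$ in $z(D)$, which is $m(n-\la_0)$.
\qed

\subsection{Resonant states}

\begin{lem}\label{states}
The map $w\mapsto\oint Qw\,d\la$ is an isomorphism from $\mc M(T)$ to $\mc V_D$. It sends $\pi_-(-T^{-1}\,\tp Qf)$ to $\oint Rf\,d\la$, and it takes multiplication by $z(\la)$ to $\Delta_g$.
\end{lem}
\textsl{Proof}: let $f\in\mc O(\Cd)$ and $e:=-T^{-1}\,\tp Qf$. By \eqref{krein},
\[u:=\oint Rf\,d\la=\oint Q\pi_-e\,d\la .\]
Since $\tp QY=1$, every element of $\mc M(T)$ is such a $\pi_-e$. So the map takes its values in $\mc V_D$ and is onto. From $LR=1$ we get $\Delta_g^ku=\oint z^kRf\,d\la$ for all $k$, which gives the last assertion.

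Suppose that $u=0$. By Runge's theorem, polynomials in $z(\la)$ approximate each power of $t$ uniformly on $D$. Hence $\pi_-(Rf)=0$, and so $\pi_-(Qe)=0$. As $e=\tp YQe$, we conclude that $\pi_-e=0$.
\qed\medskip

The space $\mc V_D$ contains the resonant states of every resonance $\la_1\in D\setminus\{\la_0\}$. Indeed, let $w$ be the polar part at $\la_1$ of a local section $T^{-1}f$ with $f$ holomorphic. Then $T(w-w(\la_0))$ is holomorphic near $D$, so $w\in\mc M(T)$.

\medskip
\textsl{Proof of Theorem \ref{main}}: we begin with (i). Here $c/\omega$ does not vanish on $\Omega$, so $\mc M(A)\simeq\mc M(T)\simeq\mc V_D$. With $F=tA$ and $\mc Z:=\mc E\cap\ker K$, we have two exact sequences
\begin{gather*}
0\to t^{-1}\mc Z\to\mc M(F)\to\mc M(A)\to0,\\
0\to\mc Z\to\mc E\to p(C^\infty(M))\to0 .
\end{gather*}
The surjections are $w\mapsto\pi_-(tw)$ and $e\mapsto p\pr U_0e$. For the first sequence, note that $e/t\in\mc M(F)$ if and only if $F(0)e=0$. The map $\rho$ of Lemma \ref{toeplitz} sends $e/t$ to $e$, so it restricts to an isomorphism $t^{-1}\mc Z\to\mc Z$. It therefore induces a map $\mc V_D\to p(C^\infty(M))$ with the same kernel and cokernel as $\rho$. By Lemmas \ref{toeplitz} and \ref{structure}, the index of this map is $\nu(D)+m(n-\la_0)$.

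It remains to identify the induced map. Let $u=\oint Rf\,d\la$ and $e=-T^{-1}\,\tp Qf$. The element of $\mc M(A)$ corresponding to $u$ is $\pi_-(U^{-1}e)$. It is the image of $w:=\pi_-(t^{-1}U^{-1}e)\in\mc M(F)$. Since $U=U_0\Lambda^t$, we have $U_0\rho w=\oint t^{-1}e\,d\la$. By \eqref{krein}, $p\pr U_0\rho w$ is the right side of \eqref{defB}. Thus $\mc B$ is well defined and is the induced map.

We turn to (ii). If $\la_0$ is regular, Lemma \ref{structure} shows that $A$ is holomorphic on $\Omega$. So $A^{-1}$ is finite-meromorphic, and so are $R$ and $\til S$ by \eqref{krein} and \eqref{corner}. Shrink $D$ so that $A$ is invertible on $D\setminus\{\la_0\}$; then $\nu(D)=\nu(\la_0)$. Write the polar part of $R$ as $\sum_{i\geq1}R_i(z-z(\la_0))^{-i}$. The identity $RL=1$ on $\Cd$ gives $R_{i+1}=R_iL(\la_0)$. Hence $\mc V_D$ is the range of $R_1$, and
\[m(\la_0)=\dim\mc V_D=\dim\mc M(T).\]
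If $\la_0\notin\ndemi-\nn$, then $\mc M(T)\simeq\mc M(A)$, and \eqref{gs} with Lemma \ref{structure}(i) gives \eqref{mult}. If $\la_0\in\ndemi-\nn$, then $\mc M(T)\simeq\mc M(t^{-1}A)$ and $\dim\ker A(\la_0)=\dim\ker p+q$. By \eqref{gs} and Lemma \ref{structure}(ii),
\[m(\la_0)=\nu(\la_0)+m(n-\la_0)+q-(\dim\ker p+q),\]
which is \eqref{mult}.
\qed\medskip

\textsl{Proof of Proposition \ref{jordan}}: we identify $\mc V_D$ with $\mc M(T)$. By \eqref{krein}, the form is
\[\big(\pi_-(T^{-1}e),\pi_-(T^{-1}e')\big)\mapsto-\oint\langle T^{-1}e,e'\rangle\,d\la,\qquad e,e'\in\mc O(\mc E).\]
It is well defined and symmetric because $T$ is symmetric. It is non-degenerate because $e'$ is arbitrary. Let
\[\mc M_1:=\pi_-\big(T^{-1}\mc O(C^\infty(M)\oplus0)\big),\qquad\mc M_0:=\{w\in\mc M(T)\ ;\ \pr w=0\}.\]
Then $\mc M_1^\perp=\mc M_0$, so $\mc M_1=\mc M_0^\perp$, the dimension being finite. By \eqref{corner}, the space of polar parts of $S$ is $\pr\mc M_1\simeq\mc M_0^\perp/(\mc M_0\cap\mc M_0^\perp)$. We have to show that $\mc M_0$ corresponds to $\mc K$.

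An element of $\mc M_0$ is $\pi_-(a,b)$, where $a$ and $T(a,b)$ are holomorphic. The second row shows that $T_{22}b$ is holomorphic. By \eqref{t22}, $b$ has at most a first order pole; call its residue $b_{-1}$. Then $T_{22}(\la_0)b_{-1}=0$. The corresponding element of $\mc V_D$ is $\phi=R_J(\la_0)Jb_{-1}$, and it lies in $\ker_{L^2}L(\la_0)$ since $\tp J\phi=b_{-1}$. The vanishing of the residue in the first row reads $E_J(\la_0)Jb_{-1}=pa(\la_0)$. So $\phi\in\mc K$.

Conversely, let $\phi\in\mc K$ have leading coefficient $pa$, and put $b:=\tp J\phi$. Then $\phi=R_J(\la_0)Jb$, and the same two computations show that $T(a,b/t)$ is holomorphic. So $(0,b/t)\in\mc M_0$, and it corresponds to $\phi$.

Finally, a regular point outside $\ndemi-\nn$ has $p=0$, and then $\mc K=0$ by (a).
\qed

\section{The singular points}

\subsection{Counting the poles}
We use the Weyl law of Birman and Solomyak \cite{BS}; see \cite[Th.~6.1]{P} for another proof. Let $K$ be a self-adjoint classical pseudodifferential operator of order $-d<0$ on $M$, not necessarily elliptic, with principal symbol $\sigma_K$. Then the number $n_\pm(K,\eps)$ of eigenvalues of $\pm K$ greater than $\eps$ satisfies
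\begin{equation}\label{bs}
\lim_{\eps\to0}\eps^{n/d}n_\pm(K,\eps)=\frac1{n(2\pi)^n}\int_{S^*M}(\sigma_K)_\pm^{n/d}.
\end{equation}

\textsl{Proof of Theorem \ref{weyl}}: every $\la_1\in D\setminus\{\la_0\}$ is regular and has $m(n-\la_1)=0$. By Theorem \ref{main}(ii) and Proposition \ref{jordan}, $R$ and $S$ have the same poles in this set and $m(\la_1)=\nu(\la_1)$. As $A_{22}$ is invertible at $\la_1$, this number is also the multiplicity of $\la_1$ as a zero of $A$. Lemma \ref{real} applies, by Lemma \ref{structure}. With \eqref{krein} and \eqref{corner}, it gives the statement on real first order poles, and
\[N_\pm(\eps)=n_-(A(\pm\eps))+O(1),\]
where $A$ is viewed as a function of $t$.

We have $A(t)=1-K/t+B(t)$, where $B(t)=(C(t)-C(0))/t$ is uniformly bounded from $H^{-1/2}$ to $H^{1/2}$. The operator $K$ is self-adjoint and maps $H^s$ to $H^{s+1}$. Its first block has order $-d$ and principal symbol $c(\la_0)\sigma$ on $S^*M$. So $d\geq1$ and $\sigma$ is real. For some constant $C_0$ and all small $\eps$,
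\[1-C_0\Lambda^{-1}\mp K/\eps\ \leq\ A(\pm\eps)\ \leq\ 1+C_0\Lambda^{-1}\mp K/\eps .\]
Put $W_1:=1+C_0\Lambda^{-1}$ and $W_2:=\max(1-C_0\Lambda^{-1},\demi)$. The latter differs from $1-C_0\Lambda^{-1}$ by a smoothing operator of finite rank. With $K_i:=W_i^{-1/2}KW_i^{-1/2}$, the min-max principle gives
\[n_\pm(K_1,\eps)\leq n_-(A(\pm\eps))\leq n_\pm(K_2,\eps)+O(1).\]
Both $K_i$ have the same principal symbol as $K$, so \eqref{bs} proves \eqref{weyllaw}.

Suppose that $p$ is elliptic. It is real and symmetric, so its order is even and $\sigma$ has a constant sign on each component of $M$. The $K_i$ act on each component separately. After a smoothing change of finite rank, each is there, up to sign, the inverse of a positive elliptic operator of order $d$. H\"ormander's theorem \cite{H} then gives the remainder $O(\eps^{-(n-1)/d})$.
\qed

\subsection{The symbol of the odd residues}\mbox{}\smallskip

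\textsl{Proof of Theorem \ref{where}}: for odd $i<j$ we have $Z_i=0$, hence $a_i=0$ and $p_i=0$. For an even metric this holds for all odd $i$. This proves the first two assertions.

Let $\tau:=\tr_{h_0}h_j$ and $\eta:=h_j(\xi,\xi)$, with $|\xi|=1$. All the $Z_i$ have order at most $2$. The operator $Z_j(\mu)$ is multiplication by $-\frac j2\tau\mu$. The second order symbols of $Z_2$ and $Z_{j+2}$ are $1$ and $-\eta$. By induction in \eqref{rec}, both $a_{2i}$ and $a_{j+2i}$ have order at most $2i$. Their symbols $\alpha_i$ and $\beta_i$ of order $2i$ satisfy $\alpha_0=1$ and
\begin{align*}
2i(2i-\omega)\alpha_i&=\alpha_{i-1},\\
(j+2i)(j+2i-\omega)\beta_i&=\beta_{i-1}-\tfrac j2\tau(\la+2i)\alpha_i-\eta\alpha_{i-1},
\end{align*}
where $\alpha_{-1}=\beta_{-1}=0$.

Fix $k$, let $\ell=j+2k$, and let $\sigma_k$ be the symbol of order $2k$ of $p_\ell$. Since $\ell(\ell-\omega)=2\ell(\la-\la^{(k)})$, the number $2\ell\sigma_k$ is the right side of the second equation for $i=k$ and $\la=\la^{(k)}$. At this value of $\la$ put $\theta:=x\pl_x$, $\mc D:=\theta(\theta-\ell)-x^2$, and
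\[u_0:=\sum_{i\geq0}\alpha_ix^{2i},\qquad u_1:=\sum_{i<k}\beta_ix^{j+2i}.\]
The recursions say that $\mc Du_0=0$ and
\[\mc Du_1=-\tfrac j2\tau x^j(\la^{(k)}+\theta)u_0-\eta x^{j+2}u_0-2\ell\sigma_kx^\ell+O(x^{\ell+1}).\]
The operator $\mc D$ is symmetric for the pairing which takes the coefficient of $x^\ell$ in the product of two series. So this coefficient vanishes in $u_0\mc Du_1$. Write $u_0^2=\sum\gamma_ix^{2i}$, with $\gamma_{-1}:=0$. Using $u_0\theta u_0=\demi\theta(u_0^2)$ and $\la^{(k)}+k=\frac{n-j}2$, we obtain
\[2\ell\sigma_k=-\frac{j(n-j)}4\,\tau\gamma_k-\eta\gamma_{k-1}.\]

Now $u_0={}_0F_1(;1-\frac\ell2;\frac{x^2}4)$. The classical product formula
\[{}_0F_1(;b;y)^2={}_1F_2(b-\tfrac12;b,2b-1;4y)\]
gives, by continuity in $b$,
\[\gamma_i=\frac{(\frac{1-\ell}2)_i}{i!\,(1-\frac\ell2)_i\,(1-\ell)_i},\qquad0\leq i\leq k,\]
where $(y)_i=y(y+1)\cdots(y+i-1)$. No factor vanishes in this range. Hence $\gamma_{k-1}=-\frac{kj(k+j)}{j+1}\gamma_k$, and
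\[\sigma_k=\frac{j\gamma_k}{2\ell}\left(\frac{k(k+j)}{j+1}\,\eta-\frac{n-j}4\,\tau\right).\]
The duplication and reflection formulas for $\Gamma$ give
\begin{gather*}
\gamma_k=\frac{(-1)^k\sqrt\pi\,\Gamma(\frac j2)\,(j+k-1)!}{2^{\ell-1}k!\,\Gamma(\frac{j+1}2)\,\Gamma(\frac\ell2)^2},\\
c(\la^{(k)})=(-1)^{\frac{\ell+1}2}\,\frac{2^{\ell-1}\ell}\pi\,\Gamma(\tfrac\ell2)^2 .
\end{gather*}
Multiplying, we find $c(\la^{(k)})\sigma_k=\Theta_k$.

If $\Theta_k\not\equiv0$, then $p_\ell$ has order exactly $2k$, so $\la^{(k)}$ is singular and $d=j$. The function $k\mapsto k(k+j)$ is injective on $k\geq0$. So if $\Theta_k$ vanished identically for two values of $k$, we would have $\eta\equiv0$, contradicting $h_j\not\equiv0$.
\qed\medskip

\textsl{Proof of Corollary \ref{equiv}}: at a regular point, $R$ is finite-meromorphic by Theorem \ref{main}. At a singular point $\sigma\not\equiv0$, so by Theorem \ref{weyl} at least one of $N_\pm(\eps)$ tends to infinity, and the point is a limit of resonances. By Theorem \ref{where}, singular points exist exactly when $g$ is not even.
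\qed

\end{document}
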